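# A short proof of the reflective parallel ASM thesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schewe and Ferrarotti state that every reflective parallel algorithm is behaviourally equivalent to a reflective abstract state machine. Their argument takes twenty lemmas, and the non-reflective original of its key lemma has since been withdrawn as false. We prove the theorem with one rule scheme and one lemma, without strengthening bounded exploration. The background of our machine contains one static predicate that depends on the algorithm. The definition of the machines permits this, and we show that the theorem is false if it is forbidden. Over hereditarily finite backgrounds, the algorithm-dependent part reduces to a set of natural numbers, and for effective algorithms it disappears.

## 1. Introduction

### Previous results

Gurevich [5] proved that abstract state machines (ASMs) capture sequential algorithms. Blass and Gurevich [2] did the same for parallel algorithms. Ferrarotti, Schewe, Tec and Wang [3] proposed simpler postulates for the parallel case, based on multiset comprehension terms.

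Schewe and Ferrarotti extended the theory to algorithms that modify themselves, first sequential [7] and then parallel [8]. The main theorem of [8], Theorem 6.1, says:

> For every reflective algorithm (RA) there is a behaviourally equivalent reflective ASM (rASM).

The converse, that rASMs are RAs, is the easy direction.

The only argument for this theorem that I know is the one in [8]. It uses critical structures, equality-free types, an Ehrenfeucht–Fraïssé theorem, isolating formulas, two similarity relations and a calculus of tree differences. Its key Lemma 6.6 is adapted from [3].

The authors of [3] have since reported [4] that their key lemma is false, and that some algorithms satisfying their postulates are equivalent to no ASM over a computable background. They recover the non-reflective theorem by strengthening a postulate: update sets must be uniformly first-order definable in the critical structures. I know of no repair of the reflective theorem.

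### What is new

1. **A one-page proof of the theorem** (Section 3). It uses none of the machinery above, no earlier ASM thesis and no definability assumption. The machine reproduces the entire state of the algorithm, which is more than behavioural equivalence requires.

2. **The background must depend on the algorithm** (Proposition 3). The definition of an rASM says what its background "must contain" and sets no upper limit [8, §5.2]. We use this freedom to add one predicate. The stronger statement with a prescribed background is false, even if every represented algorithm is a two-line sequential ASM. Thus amending the notion of parallel algorithm as in [4] would not by itself rescue it.

3. **Very little has to be added** (Proposition 4). Over hereditarily finite backgrounds, one fixed computable operation and one set of natural numbers suffice. For effective algorithms, two fixed computable operations suffice.

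The idea of tabulating updates against the values of witness terms comes from Gurevich [5]. His table is finite and can be written out as a rule. Ours is infinite, so we keep it as a static predicate. Reflection is handled by making the next program one more entry of the same table.

## 2. Definitions

We follow [8].

**States.** A state $S$ consists of a *background* $B$, which is a structure with static operations, and an interpretation over $B$ of a finite signature $\Sigma_S$. The values of $B$ include truth values, *undef*, natural numbers, tuples with projections $\pi_i$, finite multisets, names $\ulcorner f\urcorner$ of function symbols, and syntax trees. An algorithm and its simulating machine share one universe, and steps do not change the background.

Terms may contain multiset comprehensions $\langle t\mid\varphi\rangle$. Variables range over the universe, and $t^S$ is the value of a closed term $t$ in $S$. Isomorphisms preserve the background operations. They fix truth values, numbers, symbol names and parameter-free syntax trees.

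We write the update of $f(a_1,\dots,a_k)$ to $b$ as $(f,u)$, where $u=(a_1,\dots,a_k,b)$. Firing a consistent update set $\Delta$ in $S$ gives $S+\Delta$. If a step enlarges the signature, the new symbols start out everywhere undefined.

**Parallel algorithms.** We need only the following parts of the definition. A parallel algorithm $P$ has a finite signature $\Sigma_P$ and an isomorphism-closed class of states. Each state $T$ has a consistent update set $\Delta_P(T)$, and $\Delta_P(\sigma T)=\sigma\Delta_P(T)$ for every isomorphism $\sigma$. Finally, $P$ has a *bounded exploration witness*. This is a finite set of closed terms, which we collect into one tuple $w_P$, such that

$$w_P^T=w_P^{T'}\quad\Longrightarrow\quad\Delta_P(T)=\Delta_P(T').\tag{BE}$$

**Reflective algorithms.** An RA $\mathcal A$ has states, initial states and a transition function $\tau$. The *representation* in a state is its reduct to the background and a distinguished subsignature $\Sigma_{alg}$. The abstract state postulate gives the following.

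- **(R1)** States and initial states are closed under isomorphisms, $\tau$ commutes with isomorphisms, and $\Sigma_S\subseteq\Sigma_{\tau S}$.
- **(R2)** The representation in $S$ determines a parallel algorithm $\mathcal A(S)$ with signature $\Sigma_S$. It has $S$ as a state, and $\tau S=S+\Delta_{\mathcal A(S)}(S)$.
- **(R3)** $\mathcal A(S)$ is the same for all initial states $S$.

There is also a reflective bounded exploration postulate. It asks for a finite set $W$ of comprehension terms with two properties. States agreeing on $W$ have the same $\Sigma_{alg}$-updates, and states that also agree on the terms extracted from the values of $W$ have the same updates altogether. Our proof does not need this postulate.

We make explicit two conventions about representations, which in [8] are informal or tacit.

- **(C1) Representations are finite** [8, §§3.1, 3.4]. We use only this consequence: there is a closed term $\mathit{self}$, over $\Sigma_{alg}$ and the background, whose value determines the representation among the states with a given background. For a representation held in one location, take that location. For finite tables, take the tuple of the terms $\langle(\bar x,g(\bar x))\mid g(\bar x)\ne\mathit{undef}\rangle$ with $g\in\Sigma_{alg}$.
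- **(C2) Representations are abstract.** Isomorphic states represent the same algorithm.

Section 5 relaxes both conventions.

**Reflective ASMs.** An rASM is given by a background and an isomorphism-closed class of initial states that agree on a nullary symbol $\mathit{pgm}$. In every state, $\mathit{pgm}$ holds a syntax tree listing the current signature and an ASM rule. A step fires that rule, which may update $\mathit{pgm}$. We need only assignments, `PAR` and `FORALL`. The last two yield the union of the update sets of their components and instances, respectively.

**Behavioural equivalence** [8, §3.5]. An rASM is equivalent to $\mathcal A$ if there is a bijection between their runs such that corresponding states $S$ and $S'$ satisfy:

- **(E1)** Their restrictions to $\Sigma_S-\Sigma_{alg}$ are the same.
- **(E2)** The algorithms they represent, restricted to $\Sigma_S-\Sigma_{alg}$, are behaviourally equivalent.

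To restrict an algorithm, hold the other symbols at their current values, let the symbols of $\Sigma_S-\Sigma_{alg}$ vary, and keep only their updates. A rule does not specify states or initial states, so these are taken from the simulated algorithm. Thus (E2) says that the restricted update sets agree in all such states.

## 3. The proof

**Theorem 1.** *Every RA $\mathcal A$ is behaviourally equivalent to an rASM $\mathcal M$. Apart from the operations that every rASM must have, the background of $\mathcal M$ is that of $\mathcal A$ with one additional isomorphism-invariant predicate. The runs of $\mathcal M$ are the runs of $\mathcal A$ expanded by $\mathit{pgm}$.*

Let $\mathit{pgm}$ and $Q$ be symbols that $\mathcal A$ does not use. For every represented algorithm $P$, fix a witness $w_P$ and an ordering of $\Sigma_P$.

### The rules

Let $R_P$ be the parallel composition, over all $f\in\Sigma_P\cup\{\mathit{pgm}\}$, of the rules

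$$\texttt{FORALL }u\texttt{ WITH }Q(\mathit{self},w_P,\ulcorner f\urcorner,u)\texttt{ DO }f(\pi_1u,\dots,\pi_ku):=\pi_{k+1}u,$$

where $k$ is the arity of $f$. Let $\mathrm{code}(P)$ be the syntax tree with signature $\Sigma_P\cup\{\mathit{pgm}\}$ and rule $R_P$.

This tree is parameter-free. It contains the symbol $Q$ but does not depend on its interpretation, so the next definition is not circular.

### The predicate

Fix a background $B$. Let $S$ range over the states of $\mathcal A$ over $B$, put $P=\mathcal A(S)$, and let $T$ range over the states of $P$ over $B$. Declare $Q$ true in $B$ of exactly the following quadruples:

$$(\mathit{self}^S,\ w_P^T,\ \ulcorner f\urcorner,\ u)\qquad\text{for }(f,u)\in\Delta_P(T),\tag{a}$$

$$(\mathit{self}^S,\ w_P^S,\ \ulcorner\mathit{pgm}\urcorner,\ n_S).\tag{b}$$

Here $n_S$ is the 1-tuple whose entry is $\mathrm{code}(\mathcal A(\tau S))$.

An isomorphism $\sigma:B\to B'$ carries $S$ and $T$ to states $\sigma S$ and $\sigma T$ over $B'$. It commutes with term evaluation, $\Delta_P$ and $\tau$. By (C2) it leaves the represented algorithms unchanged. Hence it maps the quadruples for $B$ to quadruples for $B'$. The same applies to $\sigma^{-1}$, so $Q$ is isomorphism-invariant.

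**Lemma 2.** *For $S,P,T$ as above, every $f\in\Sigma_P$ and every value $u$,*

$$Q(\mathit{self}^S,w_P^T,\ulcorner f\urcorner,u)\iff(f,u)\in\Delta_P(T),\tag{1}$$

$$Q(\mathit{self}^S,w_P^S,\ulcorner\mathit{pgm}\urcorner,u)\iff u=n_S.\tag{2}$$

*Proof.* Both implications from right to left hold by definition.

Suppose the quadruple in (1) belongs to $Q$. It was entered by clause (a), for some $S'$ and $T'$. Then $\mathit{self}^{S'}=\mathit{self}^S$, so $S'$ and $S$ have the same representation by (C1), and $\mathcal A(S')=P$ by (R2). Comparing second components gives $w_P^{T'}=w_P^T$. By (BE), $(f,u)\in\Delta_P(T')=\Delta_P(T)$.

Suppose the quadruple in (2) belongs to $Q$. It was entered by clause (b), for some $S'$ with $u=n_{S'}$. As before, $S'$ and $S$ have the same representation and the same update set. Equal updates applied to equal representations give equal representations. Therefore $\mathcal A(\tau S')=\mathcal A(\tau S)$, and $u=n_S$. ∎

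### The machine

*Proof of Theorem 1.* Let $\Phi(S)$ be $S$ with $Q$ added to its background and with $\mathit{pgm}=\mathrm{code}(\mathcal A(S))$. The initial states of $\mathcal M$ are the $\Phi(S)$ with $S$ initial.

By (R3), these states have the same signature and the same value of $\mathit{pgm}$. Invariance of $Q$ and (C2) give $\sigma\Phi(S)=\Phi(\sigma S)$, so they are closed under isomorphisms. Thus $\mathcal M$ is an rASM.

In $\Phi(S)$ the machine fires $R_P$, where $P=\mathcal A(S)$. The terms $\mathit{self}$ and $w_P$ mention neither $\mathit{pgm}$ nor $Q$, so they have the same values as in $S$. By Lemma 2 with $T=S$, the update set is

$$\Delta_P(S)\cup\{(\mathit{pgm},n_S)\}.$$

This set is consistent. Its first part performs the step of $\mathcal A$, by (R2). Its second part installs the signature and rule belonging to $\tau S$. Hence

$$\tau_{\mathcal M}(\Phi(S))=\Phi(\tau S).$$

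The map $\Phi$ is injective and sends the initial states of $\mathcal A$ onto those of $\mathcal M$. It therefore induces a bijection between runs. Condition (E1) holds by the definition of $\Phi$.

For (E2), let $T$ be any state of $P$ with the same representation as $S$. Then $\mathit{self}^T=\mathit{self}^S$. By (1), the rule $R_P$, evaluated in $T$ expanded by $Q$ and $\mathit{pgm}$, makes exactly the updates $\Delta_P(T)$ on $\Sigma_P$. In particular, it makes the same updates as $P$ on $\Sigma_S-\Sigma_{alg}$. ∎

This completes the proof of the main theorem. The machine $\mathcal M$ itself satisfies reflective bounded exploration: $\mathit{pgm}$ determines the rule, and the comprehension terms formed from its guards list its updates.

The predicate $Q$ is fixed before the run and is the same for all inputs over a given background. It sees the state only through $\mathit{self}$ and $w_P$. The witness and the signature may change without bound during a run, and the machine follows these changes by reflection.

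## 4. The added predicate

### It cannot be omitted

The next proposition is a reflective counterpart of the obstruction reported in [4]. It concerns rASMs whose initial states have finitely many defined locations outside the background. An additional infinite table in the initial state would just be an added background operation under another name.

**Proposition 3.** *Let $B$ be a countable rASM background with successor and order on $\mathbb N$. There are RAs $\mathcal A_Y$, for $Y\subseteq\mathbb N$, all with background $B$ and representing only two sequential ASMs, with the following property. For each expansion $B'$ of $B$, only countably many $\mathcal A_Y$ are equivalent to an rASM with background $B'$.*

*Proof.* Take nullary symbols $c$ and $\mathit{out}$, with $\Sigma_{alg}=\{c\}$. A state is a copy of $B$ with a number $c$ and a truth value $\mathit{out}$. Initially $c=0$ and $\mathit{out}=\mathit{false}$. A state represents the ASM

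$$\texttt{PAR}\quad c:=c+1\qquad\mathit{out}:=b\quad\texttt{ENDPAR},$$

where $b$ is the constant *true* if $c\in Y$ and the constant *false* otherwise. Conditions (R1)–(R3), (C1) and (C2) are immediate. For reflective bounded exploration take

$$W=\bigl\{\langle x\mid x<c\rangle,\ \langle(c,c+1,\mathit{out},\mathit{true},\mathit{false})\mid\mathit{true}\rangle\bigr\}.$$

The size of the first multiset determines which rule is represented, and the second multiset determines that rule's updates. So $\mathcal A_Y$ is an RA.

After $n+1$ steps, $\mathit{out}$ is true exactly when $n\in Y$. By (E1), a run of an equivalent rASM therefore determines $Y$. A run of an rASM is determined by its initial state, which includes its program. Up to isomorphism, only countably many states over $B'$ have finitely many defined locations. Hence only countably many sets $Y$ occur. ∎

Consequently no countable family of backgrounds suffices. This rules out the family of all computable expansions of $B$. It also rules out any construction that, like the one in [8], uses only the algorithm's own operations and the tree algebra.

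### It can be a set of numbers

Consider the usual hereditarily finite backgrounds (compare [1]). Precisely, call a background *free* if:

- its values are generated from countably many constants and a countably infinite set of atoms by finitely many constructors, such as tuples, multisets and trees;
- there are no identifications except reordering within multisets;
- its isomorphisms are exactly the maps induced by bijections of atoms.

An *expression for* a value $a$ is a constructor expression that yields $a$ when distinct atoms are substituted for its distinct variables. Number the expressions effectively, and let $\mathrm{type}(a)$ be the least number of an expression for $a$.

This number is computable from any expression for $a$, because equality of expressions up to renaming variables and reordering multisets is decidable. Isomorphisms preserve types. Conversely, if two values have the same type, the matching of their atoms extends to a bijection of all atoms. So an isomorphism maps one value to the other.

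Call $\mathcal A$, with its chosen witnesses, *effective* if Turing machines can do the following for all $S,P,T$ as in Section 3:

- from an expression for $(\mathit{self}^S,w_P^T)$, compute $\Delta_P(T)$ as a finite list of expressions in the same variables;
- from an expression for $(\mathit{self}^S,w_P^S)$, compute the ordered signature and the witness of $\mathcal A(\tau S)$.

Let $\mathrm{Halt}(e,n,s)$ be the decidable predicate "Turing machine $e$ halts on input $n$ after exactly $s$ steps".

**Proposition 4.** *Over a free background, the predicate $Q$ in Theorem 1 can be replaced by the operation $\mathrm{type}$ and one set $X\subseteq\mathbb N$. If $\mathcal A$ is effective, it can be replaced by $\mathrm{type}$ and $\mathrm{Halt}$, which do not depend on $\mathcal A$.*

*Proof.* Abbreviate $(\mathit{self},w_P,\ulcorner f\urcorner,u)$ by $z$. Write the guards of $R_P$ as $X(\mathrm{type}(z))$, with $X$ a new predicate symbol. Define the relation $Q$ by (a) and (b), using the resulting trees. Interpret $X$ as the set of types of members of $Q$. By invariance, a quadruple belongs to $Q$ exactly when its type belongs to $X$. The proof of Theorem 1 now applies unchanged.

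Suppose $\mathcal A$ is effective. For $e\in\mathbb N$, write the guards instead as

$$\langle s\mid\mathrm{Halt}(e,\mathrm{type}(z),s)\rangle\ne\langle\,\rangle,$$

and call the resulting trees $\mathrm{code}_e(P)$. The guard holds exactly when machine $e$ halts on $\mathrm{type}(z)$.

Define a partial computable function $\psi(e,n)$ as follows. Read $n$ as an expression for a quadruple $(p,v,\ulcorner f\urcorner,u)$.

- If $f\ne\mathit{pgm}$, compute the update list from $(p,v)$, and halt exactly when $(f,u)$ is on it.
- If $f=\mathit{pgm}$, compute from $(p,v)$ the signature and witness of the next algorithm $P'$, and halt exactly when $u$ is the 1-tuple with entry $\mathrm{code}_e(P')$.

By Kleene's recursion theorem [6, Ch. 11], there is an $e$ such that machine $e$ computes $\psi(e,\cdot)$. For this $e$ the guards are invariant and satisfy (1) and (2), with $\mathrm{code}_e$ in place of $\mathrm{code}$. The proof of Theorem 1 uses nothing else about them. ∎

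The set $X$ is an instance of the unspecified "natural numbers and operations on them" that [8] lists in the background of an rASM.

## 5. Two variations

Neither variation is needed for Theorem 1. They show that the proof also covers other readings of the definitions in [8].

### Removing $\Sigma_{alg}$ from the machine

The construction in [8] aims at the signature $(\Sigma_S-\Sigma_{alg})\cup\{\mathit{pgm}\}$. This is impossible if two initial states differ only on $\Sigma_{alg}$, since their two runs would correspond to a single initial state of the machine. So suppose that initial states over the same background have the same representation. Then we obtain exactly this signature, and (C1) is not needed.

Along a run $S_0,S_1,\dots$ put $P_i=\mathcal A(S_i)$ and

$$p_0=0,\qquad p_{i+1}=(p_i,\,w_{P_i}^{S_i}).$$

By (R2), (BE) and induction, the background and $p_i$ determine the representation in $S_i$. So $p_i$ can play the role of $\mathit{self}^{S_i}$. For each $g\in\Sigma_{alg}$, add the static function $\hat g$ given by $\hat g(p_i,\bar a)=g^{S_i}(\bar a)$ and undefined elsewhere. It is well defined and invariant.

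At step $i$, store in $\mathit{pgm}$ the smaller signature and the rule obtained from $R_{P_i}$ by three changes:

- delete the components that update $\Sigma_{alg}$;
- replace $\mathit{self}$ by the constant $p_i$ (values may serve as constants [8, §5.2]);
- replace each subterm $g(\bar t)$ with $g\in\Sigma_{alg}$ by $\hat g(p_i,\bar t)$.

Define $Q$ by (a) and (b) over all positions of all runs, using these trees. The modified witness has the same value as before. The pair $(p_i,w_{P_i}^{S_i})$ determines $p_{i+1}$ and $P_{i+1}$, and hence the next tree. So Lemma 2 holds with the same proof.

The initial tree is the same for all runs, and deleting $\Sigma_{alg}$ is injective on initial states. The bijection between runs, (E1) and (E2) follow as in Section 3.

### Programs with parameters

Suppose represented algorithms may mention elements of the state as constants. Then (C2) should read $\mathcal A(\sigma S)=\sigma\mathcal A(S)$. A witness now has the form $w(c)$, with $w(z)$ parameter-free and $c$ a tuple.

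Choose $w$ and $c$ for one representation in each isomorphism class. Call $c'$ *admissible* for a representation if some isomorphism from the chosen representation onto it sends $c$ to $c'$. Then $w(c')$ is a witness for the algorithm represented there.

Index the rules by these isomorphism classes. Use the guard $Q(\mathit{self},(z,w(z)),\ulcorner f\urcorner,u)$, and let `FORALL` range over $z$ as well as $u$. In (a) and (b), replace the witness value by the value of $(c',w(c'))$, for every admissible $c'$.

The predicate is again invariant. Lemma 2 holds for each admissible $z$ with the same proof, and other values of $z$ contribute nothing. The update sets are therefore as in Section 3, and the rest of the proof is unchanged.
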